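\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:classes}}
\theoremstyle{definition}
\newtheorem{mdef}[thm]{Definition}
\numberwithin{equation}{section}

\title{Minimal mutation-infinite diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the minimal mutation-infinite skew-symmetrizable matrices of size at least four. Their diagrams lie in exactly 94 mutation classes, represented by acyclic orientations of hyperbolic Dynkin diagrams, one sporadic quiver, and 22 diagrams given by a single construction. Each diagram reaches its representative by mutations which all preserve minimality. For quivers this sharpens Lawson's computer classification and shows that there are exactly 46 mutation classes.
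\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky attached a cluster algebra to every mutation class of skew-symmetrizable matrices~\cite{FZ1}, and encoded these matrices by weighted oriented graphs called diagrams~\cite{FZ2}. Quivers are the diagrams of skew-symmetric matrices. Felikson, Shapiro and Tumarkin determined the finite mutation classes~\cite{FST1,FST2}. They also proved that a minimal mutation-infinite diagram, one which is mutation-infinite although its proper subdiagrams are not, has at most 10 vertices.

On three vertices every mutation-infinite diagram is minimal, and these classes were described by Seven~\cite{Se3}. Lawson~\cite{La} found the larger minimal mutation-infinite quivers by computer. He showed that sink-source mutations and at most 10 moves, taken from a list of mutation sequences, carry each of them to one of 47 representatives. Of these, 31 are orientations of hyperbolic Coxeter simplex diagrams, 6 have a double arrow and 10 are exceptional. Lawson and Mills~\cite{LM} proved that the first 37 give 36 distinct mutation classes; their theorem does not cover the exceptional ones. We know of no classification beyond the skew-symmetric case.

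In this paper we treat all diagrams and determine the mutation classes exactly. No list of moves is needed: for us a \textbf{move} is a single mutation between two minimal mutation-infinite diagrams. The \textbf{wheel} is an oriented triangle together with a source joined to its three vertices, all weights being 1. A \textbf{lollipop} is a non-oriented cycle joined by an oriented triangle to one of eleven rooted Dynkin diagrams (Definition~\ref{def:lolli}).

\begin{thmA}
Sink-source mutations and at most $n(n-1)/2$ further moves carry any minimal mutation-infinite diagram with $n\ge4$ vertices to an acyclic orientation of a hyperbolic Dynkin diagram, to the wheel, or to one of the 22 lollipops.
\end{thmA}

\begin{thmB}
Two minimal mutation-infinite diagrams with at least four vertices are mutation-equivalent if and only if they are joined by moves. These diagrams lie in exactly 94 mutation classes, of which 46 are classes of quivers. The corresponding matrices lie in exactly 150 mutation classes.
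\end{thmB}

In particular Lawson's 16 double arrow and exceptional representatives are pairwise inequivalent, and none is equivalent to an acyclic quiver. Our bound counts single mutations, so it is not comparable with his bound on composite moves, and we do not claim that it is sharp. The proofs use the classification in~\cite{FST1,FST2}, but no computer search and no result of~\cite{La,LM}.

Section~\ref{sec:mut} recalls the results we need and defines the lollipops. Section~\ref{sec:simp} uses the quasi-Cartan companions of~\cite{BGZ,Se1} to attach a simplex to a diagram, and shrinks this simplex by mutations. This adapts Ovsienko's reduction of quadratic forms~\cite{Ov}; compare the lists of concealed algebras in~\cite{HV,Un}. Section~\ref{sec:double} studies diagrams with a double arrow, which play a similar role in~\cite{FT}. Section~\ref{sec:moves} constructs the moves, and Section~\ref{sec:class} separates the classes. Appendix~\ref{sec:list} lists the representatives.

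\section{Mutations}\label{sec:mut}

Let $B$ be an integer matrix such that $\operatorname{diag}(d_i)B$ is skew-symmetric for some positive integers $d_i$. Its \textbf{diagram} has an arrow $i\to j$ of weight $w=-B_{ij}B_{ji}$ whenever $B_{ij}>0$. We put $b_{ij}=-b_{ji}=\sqrt w$. Mutation $\mu_k$ negates the $b_{ik}$ and $b_{ki}$, and adds $\operatorname{sgn}(b_{ik})\max(b_{ik}b_{kj},0)$ to every other $b_{ij}$. A matrix is mutation-finite exactly when its diagram is. An edge is \textbf{simple} if it has weight 1, and a \textbf{double arrow}, written $\Rightarrow$, if it has weight 4.

Subdiagrams are full, and we write $Q-i$ and $M+v$ for deleting and adding vertices. Cycles are chordless, and the product of the weights on a cycle is a square. A diagram is \textbf{cyclically oriented} if all its cycles are oriented. Mutating \textbf{away from} $i$ means mutating only at other vertices.

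\begin{mdef}
A diagram is \textbf{minimal mutation-infinite} if it is mutation-infinite and all its proper subdiagrams are mutation-finite. It is of \textbf{finite type} if no weight above 3 occurs in its mutation class. It is \textbf{critical} if it is not of finite type but all its proper subdiagrams are. A diagram with $n$ vertices is \textbf{tight} if all its subdiagrams with at most $n-2$ vertices are of finite type.
\end{mdef}

Mutation at $k$ commutes with deleting other vertices. So if $Q$ is minimal mutation-infinite, $\mu_k$ is a move exactly when $\mu_k(Q)-k$ is mutation-finite. In particular mutations at sinks and sources are moves. Such mutations, away from any chosen vertex, connect all orientations of a tree.

\subsection{Companions}

A \textbf{companion} of $Q$ is a symmetric matrix $A$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\ne j$. We view it as the Gram matrix of a basis $(\alpha_i)$, and call the edge $ij$ positive if $a_{ij}>0$. The companion is \textbf{admissible} if oriented cycles have an odd number of positive edges and non-oriented cycles have an even number. For an acyclic diagram the \textbf{Cartan matrix}, which has no positive edges, is admissible. If $A$ is admissible, the substitution
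\begin{equation}\label{eq:refl}
\alpha_j\longmapsto\alpha_j-a_{jk}\alpha_k\qquad\text{for all }j\to k
\end{equation}
gives a companion of $\mu_k(Q)$~\cite{BGZ}. Using all $k\to j$ instead gives the same matrix up to the sign of $\alpha_k$. Semidefinite will always mean positive semidefinite. We use the following facts.

\begin{itemize}
\item[(K1)] A connected mutation-finite diagram on three vertices is one of the following~\cite{Se3}: a path with weights $(1,1)$, $(1,2)$, $(1,3)$ or $(2,2)$; a non-oriented triangle of simple edges; an oriented triangle with weights $(1,w,w)$, $w\le3$, or $(4,w,w)$, $w\le4$.
\item[(K2)] A cyclically oriented diagram has an admissible companion, and admissible companions are unique up to the signs of the $\alpha_i$. A diagram is of finite type if and only if it has a positive definite admissible companion, and it is then cyclically oriented~\cite{BGZ,Se1}. A connected diagram of finite type can be mutated away from any chosen vertex to a Dynkin tree~\cite{FZ2}.
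\item[(K3)] A connected acyclic diagram with at least three vertices is mutation-finite if and only if its Cartan matrix is semidefinite, that is, it is Dynkin or affine~\cite[Theorem 3.5]{Se1}. A diagram mutation-equivalent to an acyclic one has an admissible companion congruent to the Cartan matrix of the latter~\cite{Se2}.
\end{itemize}

\subsection{Mutation-finite diagrams}

Take finitely many triangles with cyclically ordered sides. Each side is either \emph{free}, \emph{glued} to a side of another triangle, \emph{twin}, or \emph{pending}. A glued pair gives one vertex, a twin side two, a pending side one and a free side none. For consecutive sides $s,s'$ of a triangle and vertices $u$ of $s$, $v$ of $s'$, add to $b_{uv}$ the number $(\sqrt2)^m$, where $m$ of the sides $s,s'$ are pending. We call the result an \textbf{orbifold diagram}. These are the s-decomposable diagrams of~\cite{FST2}, that is, the diagrams of triangulated orbifolds~\cite{FST3}. A twin side encloses a puncture and a pending side encloses an orbifold point; we call both kinds of point \textbf{special}.

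A \textbf{double triangle} at $c$ consists of two new vertices with $a\Rightarrow b\to c\to a$, the last two arrows being simple. The quiver $X_6$ is a vertex carrying two double triangles and a simple leaf, and $X_7$ is a vertex carrying three double triangles. Their mutation classes form \textbf{type $X$}. Among these seven quivers~\cite{DO}, the only source is the leaf of $X_6$.

\begin{itemize}
\item[(K4)] Orbifold diagrams are mutation-finite, and are closed under mutation and taking subdiagrams. Any other connected mutation-finite diagram with weights at most 4 is of type $X$ or contains a subdiagram of finite type $E_6$, $F_4$ or $G_2$~\cite[Section 5]{FST2}. In the last case we call it \textbf{exceptional}.
\end{itemize}

A diagram is \textbf{annular} if it comes from an annulus with at most one special point. Without a special point, the arcs joining the two boundary components form a non-oriented cycle or a double arrow. With one, we can first cut along an arc ending at it. So every annular diagram contains a non-oriented cycle or a double arrow, and does so properly if there is a special point.

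\subsection{Rooted diagrams}

Let $S$ be of finite type, with admissible companion $A$ and a root $c$. Put
\[
\ell(S,c)=(A^{-1})_{cc}=\max_{x\neq0}\frac{x_c^2}{x^TAx}.
\]
This number does not increase when other vertices are deleted. By \eqref{eq:refl} it is unchanged by mutation away from $c$. A connected rooted diagram $(S,c)$ of any type is \textbf{heavy} if it contains a connected $U\ni c$ of finite type with $\ell(U,c)>1$.

Suppose that $r$ lies on no cycle of a connected diagram $R$. Each component $S_t$ of $R-r$ then contains one neighbour $c_t$ of $r$, joined to it with some weight $w_t$. We call the $(S_t,c_t)$ the \textbf{branches} at $r$, and call a branch simple if $w_t=1$. If all branches are of finite type, the \textbf{load} at $r$ is $\lambda=\sum w_t\ell(S_t,c_t)$. Mutating each branch away from its root turns $R$ into a tree. By Schur complements this tree is Dynkin if $\lambda<2$, affine if $\lambda=2$ and indefinite if $\lambda>2$, and
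\begin{equation}\label{eq:load}
\ell(R,r)=1/(2-\lambda)\qquad\text{if }\lambda<2 .
\end{equation}
By induction, a rooted Dynkin tree has $\ell<1$ only if it is $A_k$ rooted at an end, and then $\ell=k/(k+1)$. It has $\ell=1$ only if it is $B_k$ or $D_k$ rooted at the end remote from the weight 2 edge or the fork. This includes $B_2$, and $D_3=A_3$ rooted at its middle.

A \textbf{head} is a rooted Dynkin tree with $\ell(S,c)>1$ and $\ell(S-j,c)\le1$ for all $j\neq c$. If $c$ is a simple leaf with neighbour $d$, then $(S,c)$ is a head exactly when $(S-c,d)$ is. Otherwise the weights at $c$ sum to 2 or 3. A head then consists of $c$, its neighbours and, if the sum is 2, one more vertex. This gives the eleven heads of Table~\ref{tab:heads}.

\begin{table}[ht]
\begin{tabular}{llc|llc}
$S$&root&$\ell$&$S$&root&$\ell$\\\hline
$A_4$&an inner vertex&$6/5$&$B_3$&the leaf of weight 2&$3/2$\\
$D_5$&end of a short leg&$5/4$&$F_4$&an end&$2$\\
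$E_6$&end of a long leg&$4/3$&$B_3$&the middle vertex&$2$\\
$E_7$&end of the longest leg&$3/2$&$B_4$&neighbour of the simple leaf&$2$\\
$E_8$&end of the longest leg&$2$&$G_2$&either vertex&$2$\\
$D_4$&the centre&$2$&&&
\end{tabular}
\smallskip
\caption{The heads.}\label{tab:heads}
\end{table}

\begin{mdef}\label{def:lolli}
Let $(S,c)$ be a head and let $1\le p\le 1/(\ell(S,c)-1)$. The \textbf{lollipop} $\Lambda_p(S,c)$ is obtained from $S$ by adding an oriented triangle $x\to y\to c\to x$ and a directed path of length $p$ from $x$ to $y$, all with simple edges. For $p=1$ this means $x\Rightarrow y$. We do not distinguish the orientations of $S$.
\end{mdef}

There are 22 lollipops, and 16 of them are quivers.

\section{Coxeter simplices}\label{sec:simp}

\begin{lem}\label{lem:adm}
Let $Q$ be cyclically oriented with weights at most 3, and let $A$ be admissible. Then \eqref{eq:refl} gives an admissible companion of $Q'=\mu_k(Q)$.
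\end{lem}
\begin{proof}
Change signs so that the edges at $k$ are negative. Let $I$ and $O$ be the in- and out-neighbours of $k$ in $Q$. Any edge inside $I\cup O$ is a positive arrow $o\to i$ with $i\in I$ and $o\in O$, and the triangle $iko$ has weights $(1,w,w)$. So $Q'$ has positive arrows $k\to i$ and negative arrows $o\to k$. Between $i$ and $o$ it has a negative arrow $i\to o$ or no edge, and there is no edge only if $o\to i$ in $Q$. Nothing else changes.

Let $Z$ be a cycle of $Q'$ meeting $I\cup O$ at least twice; other cycles are unchanged. Consider a segment of $Z-k$ of length at least 2 between consecutive vertices in $I\cup O$. If its ends are not adjacent in $Q$, it forms a cycle of $Q$ with $k$. It is then directed from $O$ to $I$ and has an odd number of positive edges. Its ends are joined in $Q'$ by a negative arrow $i\to o$, so $Z$ is this segment and this arrow, and $Z$ satisfies the sign condition. If its ends are adjacent in $Q$, it is directed from $I$ to $O$ and has an even number of positive edges.

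We may therefore assume that $Z-k$ is made of paths from $I$ to $O$, each with an even number of positive edges. If $k\notin Z$, then $Z$ is non-oriented with an even number of positive edges. If $k\in Z$, there is just one path, and $Z$ is oriented with an odd number.
\end{proof}

\subsection{Shrinking a simplex}

Call a companion \textbf{Euclidean} if it is semidefinite of corank one and its radical vector $\delta$ has no zero coordinate. Call it \textbf{hyperbolic} if it is not semidefinite but all its proper principal submatrices are. In the Euclidean case we choose signs so that $\delta>0$.

A hyperbolic companion is nondegenerate, since otherwise some negative vector would have a zero coordinate. So it has signature $(n-1,1)$. The dual basis satisfies $(\omega_i,\omega_i)\le0$, and we choose signs so that all $\omega_i$ lie in one closed half of the light cone. They are then the vertices of a hyperbolic simplex of finite volume. Moreover $(\omega_i,\omega_j)<0$ for $i\ne j$, and principal submatrices of size $n-2$ are positive definite.

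\begin{lem}\label{lem:pos}
If a cyclically oriented diagram has a Euclidean or hyperbolic admissible companion, with signs as above, then no cycle has only positive edges.
\end{lem}
\begin{proof}
Put $q(x)=x^TAx$. Let $\mathcal N$ be the set of nonzero $x$ with $q(x)\le0$ in the Euclidean case, and with $q(x)<0$ in the hyperbolic case. It is nonempty, and the coordinates of each of its members have one strict sign.

Suppose that all edges of a cycle $C$ are positive, so that $C$ has odd length. The 2-connected pieces of a cyclically oriented graph are built by gluing cycles along single edges~\cite{Sp}. Hence each component of $Q-C$ has its neighbours on $C$ within one edge. Minimising $q$ over the coordinates outside $C$ therefore gives a form $\bar q=q_C-\sum_eF_e$, where $F_e$ is a semidefinite form in the two coordinates of the edge $e$. Let $2\beta_e$ be its mixed coefficient.

Let $y$ be the $\pm1$ vector on $C$ which equals 1 at both ends of $e$ and alternates along the other edges. Then $q_C(y)\le2+2a_e\le4a_e$ and $F_e(y)\ge4\beta_e$. As $y$ has mixed signs, $\bar q(y)\ge0$, so $\beta_e\le a_e$. Thus all mixed coefficients of $\bar q$ are nonnegative, and negating one coordinate of a positive vector does not increase $\bar q$. This produces a member of $\mathcal N$ with mixed signs, a contradiction.
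\end{proof}

Suppose that $k$ has a positive edge, and that its positive edges are exactly its incoming or exactly its outgoing arrows. We then call $\mu_k$ a \textbf{deflation}. It reflects in $\alpha_k$ those $\alpha_j$ with $a_{jk}>0$. So it changes only the entry $k$ of $\delta$, respectively of the dual basis:
\begin{equation}\label{eq:defl}
\delta_k'=\delta_k+\sum_{j\ne k,\ a_{jk}>0}a_{jk}\delta_j,\qquad
\omega_k'=\omega_k+\sum_{j\ne k,\ a_{jk}>0}a_{jk}\omega_j .
\end{equation}
The companion remains Euclidean or hyperbolic, with signs as above. It is positive definite on $\mu_k(Q)-k$, so a bound of 3 on the weights is preserved.

\begin{prop}\label{prop:defl}
Let $Q$ be cyclically oriented with weights at most 3 and a Euclidean or hyperbolic admissible companion, and let $i$ be a vertex. Some sequence of deflations and sink-source mutations, away from $i$ and from the leaves at $i$, leads to a tree or to a diagram with a non-oriented cycle. The companion stays admissible throughout.
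\end{prop}
\begin{proof}
Suppose that $Q$ is not a tree. Remove the edges which lie on no cycle. Among the components with more than one vertex choose $C$ farthest from $i$, and let $u$ be its vertex nearest to $i$. Edges leaving $C$ at a vertex other than $u$ lead to trees not containing $i$.

Reversing the positive edges of $C$ makes it acyclic, by admissibility and Lemma~\ref{lem:pos}. The result has a source and a sink, one of which is a vertex $k\neq u$. Sink-source mutations in the trees hanging at $k$ orient their edges at $k$ as we wish. Since $k$ lies on an oriented cycle, we can thus make $\mu_k$ a deflation. It preserves admissibility by Lemma~\ref{lem:adm}.

Repeat while the diagram is cyclically oriented and not a tree. By \eqref{eq:defl} each deflation strictly increases $\sum_j\delta_j/\delta_i$, respectively $-\operatorname{tr}A^{-1}=-\sum_j(\omega_j,\omega_j)$. There are finitely many possible matrices $A$, so the process stops.
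\end{proof}

\begin{lem}\label{lem:count}
In the hyperbolic case, a sequence of deflations and sink-source mutations which ends at the Cartan matrix of an acyclic diagram with weights at most 3 contains at most $n(n-1)/2$ deflations.
\end{lem}
\begin{proof}
The group $W$ generated by reflections in the $\alpha_j$ is the same at every stage. So is the $W$-invariant lattice spanned by the $\sqrt{d_j}\,\alpha_j$. The last simplex is a Coxeter chamber of $W$, so each earlier simplex is a finite union of chambers. Each of its vertices is therefore $W$-equivalent to a vertex of the last. Since $\omega_k/\sqrt{d_k}$ is primitive in the dual lattice, the number $\nu_k=-(\omega_k,\omega_k)/d_k$ always equals one of the $n$ final values $\nu_j$. A deflation at $k$ strictly increases $\nu_k$. So the vertex with the $m$th smallest final value is deflated at most $m-1$ times.
\end{proof}

\subsection{Critical diagrams}

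The first assertion below is essentially due to Seven~\cite{Se1}.

\begin{lem}\label{lem:crit}
A critical diagram $M$ is mutation-finite and has weights at most 4 if and only if it has a semidefinite admissible companion. In that case:
\begin{enumerate}
\item if a new vertex $v$ has exactly one neighbour in $M$, then $M+v$ is mutation-infinite;
\item for some $i\in M$, mutations away from $i$ create a double arrow at $i$. If $M$ is a non-oriented cycle, any $i$ will do.
\end{enumerate}
\end{lem}
\begin{proof}
For two vertices use (K1). For a non-oriented cycle, the equivalence and (1) follow from (K3). For (2), mutate at sinks and sources other than $i$ until the cycle consists of two directed paths from $i$. Then mutate at their inner vertices, each of which drops out of the cycle.

Otherwise $M$ is cyclically oriented with weights at most 3, and its companion is Euclidean or hyperbolic with positive definite proper submatrices. Deflation preserves this. So Proposition~\ref{prop:defl} ends at a tree or at a diagram which is itself a non-oriented cycle. The latter is impossible, because every mutation of such a cycle contains a non-oriented cycle or a weight of at least 4. Thus $M$ mutates to a tree away from any chosen vertex. Now (K3) gives the equivalence, and also (1) if we choose the neighbour of $v$.

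For (2) choose $i$ with $\delta_i$ minimal and scale so that $\delta_i=1$. By \eqref{eq:defl}, $\delta_i$ is still minimal in the final affine tree. In each affine tree such a vertex is an extending leaf, and $\theta=\delta-\alpha_i$ is a root, scaled to norm 2, of the Dynkin tree $\Delta$ on the other vertices. Let $i$ be joined to $c$ with weight $w$, so that $\sqrt w\,\theta_c=2$. Orient this edge so that row $i$ is $\sqrt w$ times row $c$ of the principal coefficients of $\Delta$. Under mutation in $\Delta$, its entries are $\sqrt w$ times the coordinates at $c$ of the scaled $c$-vectors. Every positive root of $\Delta$ is a $c$-vector~\cite{NS}, so the entry 2 occurs.
\end{proof}

\section{Double arrow diagrams}\label{sec:double}

Let $r$ be a source of $R$. The \textbf{doubling} $D(R,r)$ replaces $r$ by $a\Rightarrow b$, and each arrow $r\to u$ by arrows $b\to u\to a$ of the same weight. Deleting $a$ gives $R$ and deleting $b$ gives $\mu_r(R)$. By (K1), a diagram with a double arrow is a doubling if all triples containing that arrow are mutation-finite.

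Call $(R,r)$ a \textbf{star} if $r$ lies on no cycle and every branch is of finite type with $\ell<1$. We use two standard identifications (see~\cite{FST2,FST3,GK}).

\begin{itemize}
\item[(K5)] The doubling of a star of load less than 2 is mutation-equivalent to an affine diagram. The doubling of a star of load 2 is an orbifold diagram or of extended affine type, and so is mutation-finite.
\item[(K6)] Suppose that $r$ lies on no cycle and has at most two branches, all simple and of finite type with $\ell\le1$, and that at most one has $\ell=1$. Then $D(R,r)$ is annular, and $a,b$ join the two boundary components.
\end{itemize}

\begin{lem}\label{lem:heavy}
Attaching a double triangle at the root of a heavy diagram gives a mutation-infinite diagram.
\end{lem}
\begin{proof}
We may take $(S,c)$ to be a Dynkin tree with $\ell>1$, oriented towards $c$. Suppose that $c$ is a simple leaf with neighbour $d$. Mutating at $d$ and then deleting $d$ replaces $(S,c)$ by a copy of $(S-c,d)$, which has $\ell>1$ by \eqref{eq:load}. So we may assume that the weights at $c$ in $S$ sum to $m\ge2$.

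Mutate at $c$ and then at its neighbours in $S$. This gives a non-oriented triangle $c\to a\to b$, $c\to b$ with $b_{ca}=m-1$. If $m\ge3$ it is mutation-infinite by (K3). If $m=2$, then $S$ has a vertex at distance two from $c$, because $\ell>1$. It is now adjacent to $a$ but not to $b$ or $c$, and (K3) applies again.
\end{proof}

\begin{lem}\label{lem:twin}
Let $R$ be connected and mutation-finite, with two simple leaves $r,r'$ at $c$, and put $S=R-r$. Let $U$ be maximal among the connected subdiagrams of $S$ of finite type containing $c$ and $r'$. Then $\ell(U,c)>1$, unless $S$ is the edge $cr'$, this edge with one more simple leaf at $c$, or this edge with a double triangle at $c$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:crit}(1), no critical subdiagram of $S$ contains $c$, and hence none contains $r'$. Suppose that $\ell(U,c)\le1$. Then $U$ is the edge $cr'$ or a simple path $r'cx$. In the first case maximality gives $S=U$. In the second, any other vertex of $S$ adjacent to $U$ must form a double arrow with $x$. By (K1) it completes a double triangle at $c$, and it has no neighbours that are not adjacent to $x$. There cannot be two such vertices: the arrow between $c$ and $x$ would force both double arrows to enter $x$ or both to leave $x$, contrary to (K1).
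\end{proof}

\begin{prop}\label{prop:double}
Let $R$ be connected and mutation-finite, with at least two vertices, weights at most 4 and a source $r$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $D(R,r)$ is an orbifold diagram or of type $X$;
\item[(b)] $(R,r)$ is a star;
\item[(c)] $r$ lies on no cycle and has a heavy simple branch.
\end{enumerate}
The doubling is mutation-finite in cases (a) and (b), and mutation-infinite in case (c). If (a) fails, then $R$ is exceptional or $r$ is one of two simple leaves at a common vertex.
\end{prop}
\begin{proof}
The claims about finiteness follow from (K3)--(K5) and Lemma~\ref{lem:heavy}. We prove the rest by induction on the number of vertices. If $R$ is of type $X$, then $D(R,r)=X_7$.

\emph{Orbifold diagrams.} If $r$ is pending, the side preceding it is free, and declaring that side pending gives $D(R,r)$. If $r$ is glued and both sides preceding it are free, gluing them gives $D(R,r)$.

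Otherwise $r$ belongs to a twin side, or an arrow into $r$ cancels. In the latter case the two triangles at $r$ share a second vertex $r'$, and the other side preceding $r$ is free, since $r$ is not isolated. In both cases $r$ and a second vertex $r'$ are adjacent only to the vertices of one side. If that side is twin or pending, $R$ is a non-oriented square or a path with weights $(2,2)$ ending at $r$. These also have descriptions of the kinds just treated. If that side is glued, $r$ and $r'$ are simple leaves at a common vertex. Lemma~\ref{lem:twin} then gives (c), or shows that $D(R,r)$ is annular or $X_6$.

\emph{If $R$ is exceptional, then $r$ lies on no cycle.} Suppose that $r$ lies on a cycle, with neighbours $c_1,c_2$ on it. The cycle is non-oriented, so its edges are simple. Shorten it as in Lemma~\ref{lem:crit}, mutating away from $r,c_1,c_2$. Up to relabelling we reach $c_1\to c_2$ or $c_1\to x\leftarrow c_2$. Now mutate at $c_1$, respectively at $c_1$ and $c_2$. This creates a double arrow leaving $r$, and the only arrows entering $r$ are simple ones from the vertices just mutated. So $R$ is equivalent to some $D(R_2,r_2)$ in which $r_2$ has at most two edges, all simple. By induction and (K6), $R$ is an orbifold diagram or of type $X$, a contradiction.

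\emph{Exceptional diagrams with branches of finite type.} Such an $R$ becomes a tree of type $E$, $\tilde E$, $F_4$, $\tilde F_4$, $G_2$ or $\tilde G_2$ on mutating the branches away from their roots. Inspect these trees. If $r$ is the trivalent vertex or an end of the edge of weight 2 or 3, then $(R,r)$ is a star, and
\begin{equation}\label{eq:star}
\lambda>1,\qquad \lambda-w_t\ell(S_t,c_t)+w_t>2\quad\text{for every branch }t.
\end{equation}
For any other $r$, the branch containing that vertex or edge is simple and heavy.

\emph{General exceptional diagrams.} Let $R'$ consist of a subdiagram of type $E_6$, $F_4$ or $G_2$ and a shortest path from it to $r$. Then $R'-r$ is of finite type. Indeed, if adding a path vertex other than $r$ created a critical subdiagram, the next path vertex would contradict Lemma~\ref{lem:crit}(1). If $R'$ has a heavy simple branch, then so has $R$. Otherwise $R'$ is a star satisfying \eqref{eq:star}, and it suffices to show that all branches of $R$ are of finite type.

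Suppose that the branch $(S_1,c_1)$ contains a critical subdiagram. It avoids $c_1$ by Lemma~\ref{lem:crit}(1). Mutate in it to create a double arrow $a\Rightarrow b$, and take a shortest path in $S_1$ from $c_1$ to a neighbour $u$ of this arrow. Let $T_0$ be $R'-S_1$, with its branches mutated to paths, and let $T$ be $T_0$ together with the path to $u$. The tree $T+a$ is mutation-finite, so $T$ is Dynkin.

By \eqref{eq:star}, the load $\lambda_0$ of $T_0$ at $r$ satisfies $\lambda_0+w_1>2$. That is, $w_1\ell(T_0,r)>1$. Applying \eqref{eq:load} along the path gives $\ell(T,u)>1$. The load of $T+a$ at $a$ is at most 2, so the edge $ua$ is simple. Lemma~\ref{lem:heavy} now shows that $R$ is mutation-infinite, a contradiction.
\end{proof}

\section{Minimal mutation-infinite diagram moves}\label{sec:moves}

\subsection{Diagrams which are not tight}

\begin{prop}\label{prop:loose}
Let $Q$ be minimal mutation-infinite with $n\ge4$ vertices, and let $M$ be a critical subdiagram with at most $n-2$ vertices. Then every connected proper subdiagram containing $M$ is annular. Sink-source mutations and at most $n(n-1)/2$ further moves carry $Q$ to a lollipop.
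\end{prop}
\begin{proof}
Put $J=Q-M$, which has at least two vertices. The mutations in Steps 1--3 are auxiliary and need not be moves.

\emph{Step 1: a heavy branch.} Choose $i\in M$ and mutate in $M-i$ to create a double arrow at $i$. Each $M+v$ is mutation-finite, so the result is a doubling $D(R,r)$. Here $R$ is equivalent to $Q-i$, hence mutation-finite. By Proposition~\ref{prop:double}, $r$ lies on no cycle and has a heavy simple branch $(S,c)$.

Deleting a vertex of $J$ leaves a mutation-finite diagram. So by Lemma~\ref{lem:heavy},
\begin{equation}\label{eq:J}
\text{every heavy subdiagram of $(S,c)$ contains $J$.}
\end{equation}
The other branches and $P=S-J$ lie in the mutated $M-i$, so they are of finite type. The diagram $P$ is empty, or is connected and contains $c$. Replace $S$ by a heavy subdiagram of finite type and apply (K3): the other branches have total load less than 1. Hence there is at most one other branch, and it is simple with $\ell<1$.

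\emph{Step 2: $S$ is of finite type.} Suppose first that $r$ has a second simple leaf $r'$ at $c$. The diagram $P+c+r'$ is of finite type, since critical subdiagrams of $S$ avoid $c$ and $r'$. Extend it to a maximal $U$ as in Lemma~\ref{lem:twin}. The three exceptions there have mutation-finite doublings, so $U$ is heavy. By \eqref{eq:J}, $U=S$.

Otherwise $R$ is exceptional. Suppose that $S$ contains a critical $M_2$. Then $c\notin M_2$ by Lemma~\ref{lem:crit}(1). Mutating in $M_2$ turns $R$ into a doubling, which by Proposition~\ref{prop:double} is the doubling of a star. The connected proper subdiagram $S$ becomes the doubling of a star of smaller load. By (K5) and (K3), $S$ has a semidefinite admissible companion of corank one. Its radical vector $\delta$ has support $M_2$.

Since $P$ is of finite type, there is some $j\in M_2\cap J$, and $S-j$ is of finite type. Subtracting a multiple of $\delta$ from a vector $x$ clears $x_j$ without changing $x_c$ or $x^TAx$. As $S$ is heavy, it follows that $\ell(S-j,c)>1$. This contradicts \eqref{eq:J}.

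\emph{Step 3: proper subdiagrams.} Let $N=M+J'$ be connected, with $J'\subsetneq J$. By Steps 1 and 2, \eqref{eq:J} and (K6), $N$ is annular. In particular $M$ is a double arrow or a non-oriented cycle. So Steps 1 and 2 apply to every $i\in M$. If $M$ is a double arrow we may pass to Step 6. Assume that it is a cycle.

Cutting the annulus of $N$ along the arcs of $J'$ leaves a smaller annulus $\Sigma$ triangulated by $M$. As $M$ is critical, $\Sigma$ has no special point in its interior. Nor is the puncture one of its marked points. If it were, we could choose an arc $i\in M$ ending there and flip in $\Sigma$ to obtain a double arrow at $i$. The loop at the puncture which borders this double arrow would cut off another annulus. So the complement of the double arrow would not be of finite type, contrary to Steps 1 and 2.

Thus $N$ arises by gluing separate discs, with at most one special point among them, to boundary sides of $\Sigma$. Each such side belongs to the triangle of one edge of $M$. In particular, a vertex of $J$ with a neighbour in $M$ has exactly two, and forms an oriented triangle with an edge of $M$. We say that it is attached to that edge. Moreover, a connected proper subdiagram of $J$ is attached to at most one edge.

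\emph{Step 4: $J$ is attached to only one edge.} Suppose that a path in $J$ joins vertices attached to different edges, and take a shortest one. Its inner vertices are not attached, and by Step 3 it is all of $J$. The path forms a cycle with each of the two arcs of $M$ between these edges. An end of the path is a sink or source in one of the two cycles. That cycle is a non-oriented proper subdiagram, so its edges are simple. Hence all edges of $Q$ are simple and $Q$ is an orbifold diagram, which is absurd.

So if several edges are used, $J$ splits into mutually non-adjacent proper parts, one for each edge. By Step 3 each part is glued to its own side of $\Sigma$. Performing all these gluings shows again that $Q$ is an orbifold diagram.

\emph{Step 5: shortening the cycle.} Let $J$ be attached to $x\to y$. Suppose that another edge of $M$ runs the same way round the cycle. By sink-source mutations in $M-x-y$ we may take it to be $y\to z$. Mutation at $y$ cancels all arrows from $J$ to $x$. It leaves $J$ adjacent only to $y$, and attaches $y$ to the edge $x\to z$ of the shorter cycle or double arrow $M-y$. This is a move, because $\mu_y(Q)-y$ is the disjoint union of $M-y$ and $J$.

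After at most $n-4$ such moves, and renaming, $M$ consists of $x\to y$ and a directed path of some length $p\ge1$ from $x$ to $y$.

\emph{Step 6: straightening the head.} Mutating at the inner vertices of this path gives a doubling in which those vertices form their own branch. So Steps 1 and 2 show that $J=S$ is of finite type and is attached only through $c$, by simple edges. They also show that $\ell(S,c)>1$ and $\ell(S-j,c)\le1$ for $j\ne c$.

Add to $S$ a leaf of weight 2 at $c$. The last two inequalities say exactly that the admissible companion of this diagram is hyperbolic. Apply Proposition~\ref{prop:defl} with $i=c$. Since $S$ stays of finite type, the process ends at a tree, and the inequalities hold at every stage. Perform the same mutations in $Q$. They are moves, since deleting a vertex of $S$ always leaves an annular diagram and a diagram of finite type.

Now $(S,c)$ is a head. The tree $Q-x$ has load $\ell(S,c)+(p-1)/p$ at $y$. This is at most 2, so $p\le1/(\ell(S,c)-1)$. By Lemma~\ref{lem:count} we have used at most $n-4+\binom{n-1}2\le\binom n2$ moves besides sink-source mutations.
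\end{proof}

\subsection{Tight diagrams}

\begin{lem}\label{lem:cycle}
Let $Q$ be tight and minimal mutation-infinite, with $n\ge4$ vertices and a non-oriented cycle $Z$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $Q$ is acyclic.
\item[(ii)] $Q=Z+v$ has simple edges, $v$ has exactly three neighbours $x,y,z$, consecutive on $Z$, and $vxy$, $vyz$ are oriented. Then $\mu_y$ is a move to an acyclic diagram.
\item[(iii)] $Q$ is the wheel, up to a sink-source mutation.
\item[(iv)] $n=4$, $Q=Z+v$, $v$ forms an oriented triangle with weights $(1,3,3)$ with an edge of $Z$, and one mutation turns $Q$ into $\Lambda_1(G_2)$.
\end{enumerate}
An admissible companion of $Q$ is not semidefinite in cases (i) and (ii), does not exist in case (iii), and is degenerate in case (iv).
\end{lem}
\begin{proof}
The cycle $Z$ has at least $n-1$ vertices. Assume that $Q$ is not acyclic. Then $Q=Z+v$, the edges of $Z$ are simple, and $v$ has at least two edges, all of the same weight $w\le3$.

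Suppose that $v$ has just two neighbours and that they are adjacent. The triangle they form with $v$ is oriented. If $w\le2$ then $Q$ is annular, which is impossible. If $w=3$ this triangle is not of finite type, so $n=4$. Mutate at the vertex of $Z$ which is neither its sink nor its source. We obtain $\Lambda_1(G_2)$ if that vertex is adjacent to $v$, and otherwise the doubling of a star of load 2, which is impossible.

Suppose that $n=4$ and $v$ has three neighbours. Some triangle through $v$ is non-oriented, so $w=1$. A tournament on four vertices has at most two oriented triangles. Exactly one gives (iii), and two give (ii).

In the remaining cases $n\ge5$ and $v$ has two non-adjacent neighbours, so $w=1$ by tightness. The neighbours of $v$ cut $Z$ into arcs, each forming a cycle with $v$.

Suppose that all these cycles are oriented. Then $v$ has an arrow to each source of $Z$, an arrow from each sink, and no other edges. Mutation at sinks and sources of $Z$ preserves this. So the procedure of Lemma~\ref{lem:crit}(2), away from some $i\in Z$, turns $Q$ into the doubling of a star with $v$ as one branch. This star is equivalent to $Q-i$, so Proposition~\ref{prop:double} makes $Q$ mutation-finite, which is impossible.

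Hence one of these cycles is non-oriented, and it omits only one vertex $y$ of $Z$. The neighbours of $v$ are then the neighbours $x,z$ of $y$, and possibly $y$ itself. If $y$ is one of them, tightness gives (ii). If not, the square $vxyz$ must be oriented. Then $\mu_v(Q)$ is a cycle with a twin side $\{v,y\}$ on one edge, which is an orbifold diagram, again impossible.

In case (ii), $\mu_y(Q)$ is a non-oriented cycle with a leaf at $y$, so $\mu_y$ is a move. The claim on companions in case (i) is (K3). In the wheel every edge lies on two triangles and just one triangle is oriented, so no companion is admissible, as noted in~\cite{LM}. Finally, the radical vector of $Z$ has entries $\pm1$. Its product with $\alpha_v$ is odd in case (ii) and zero in case (iv).
\end{proof}

\begin{lem}\label{lem:semi}
A tight diagram $Q$ with $n\ge3$ vertices and a semidefinite admissible companion is mutation-finite, unless it is as in Lemma~\ref{lem:cycle}(iv).
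\end{lem}
\begin{proof}
We use induction on $n$. If $n=3$ and $Q$ has a double arrow, the radical vector of that arrow is orthogonal to the third basis vector. So $Q$ is disconnected or an oriented triangle with weights $(4,w,w)$, $w\le4$. If $n=3$ and there is no double arrow, $Q$ is of finite type or critical, and Lemma~\ref{lem:crit} applies.

Let $n\ge4$ and let $Q$ be a counterexample. By Lemma~\ref{lem:crit} it is minimal mutation-infinite and not critical, so some $Q-v$ is critical. By Lemma~\ref{lem:cycle} it is cyclically oriented. Mutate in $Q-v$ towards a double arrow. Stop at the first step from a tight, cyclically oriented diagram, which we rename $Q$, to a diagram $Q'=\mu_k(Q)$ lacking one of these properties. By Lemma~\ref{lem:adm}, $Q'$ has a semidefinite admissible companion.

If $Q'$ were tight, it would be as in Lemma~\ref{lem:cycle}(iv). But every mutation of that diagram has a non-oriented triangle or a double arrow, and $Q$ has neither. So $Q'$ is not tight.

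For distinct $i,j\ne k$ the diagram $Q'-i-j$ is of finite type. Hence $Q'-k$ is tight. It is not as in Lemma~\ref{lem:cycle}(iv): that would need $n=5$, and then $Q$ has weights at most 2, so no weight 3 occurs in its class. By induction $Q'-k$ is mutation-finite, so $Q'$ is minimal mutation-infinite. It has a critical subdiagram with at most $n-2$ vertices, necessarily of the form $Q'-k-j$. Then $Q-j$ is not of finite type, so it is critical and connected. By Proposition~\ref{prop:loose}, $Q'-j$ is annular, and so is its mutation $Q-j$. This is impossible, as $Q$ has no non-oriented cycle and no double arrow.
\end{proof}

\section{Classifying minimal mutation-infinite diagrams}\label{sec:class}

A \textbf{hyperbolic Dynkin diagram} is the underlying weighted graph of a diagram whose companion without positive edges is hyperbolic. By (K3), for $n\ge4$ their acyclic orientations are exactly the acyclic minimal mutation-infinite diagrams.

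\begin{prop}\label{prop:reps}
The wheel and the lollipops are minimal mutation-infinite, and none is mutation-equivalent to an acyclic diagram.
\end{prop}
\begin{proof}
The proper subdiagrams of the wheel are mutation-finite by (K1). Mutating at a vertex of its oriented triangle creates a path with weights $(4,1)$, so it is mutation-infinite. It has no admissible companion, so (K3) gives the last claim for it.

Mutating $\Lambda_p(S,c)$ along its path gives $D(R,r)$, where the branches of $R$ are $S$ and, if $p>1$, a path with $p-1$ vertices. This is mutation-infinite by Lemma~\ref{lem:heavy}. Deleting a vertex of $S$ leaves an annular diagram and a diagram of finite type. Deleting a vertex of the cycle leaves, besides $S$, a path at $c$ or an oriented triangle at $c$ with two tails. Mutation away from $c$ straightens this to a path with $p$ further vertices. We then have the tree $R$, whose load $\ell(S,c)+(p-1)/p$ is at most 2. So the lollipop is minimal.

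Finally, extend the Cartan matrix of $R$ by $\alpha_b=\alpha_r$ and $\alpha_a=\delta-\alpha_r$, where $\delta$ is a new radical vector. This is a semidefinite admissible companion of $D(R,r)$. By (K2) and (K3), a mutation-infinite diagram with such a companion is not equivalent to an acyclic one.
\end{proof}

\begin{thm}\label{thm:main}
Sink-source mutations and at most $n(n-1)/2$ further moves carry any minimal mutation-infinite diagram with $n\ge4$ vertices to an acyclic orientation of a hyperbolic Dynkin diagram, to the wheel, or to one of the 22 lollipops.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:loose} and Lemma~\ref{lem:cycle}, we may assume that the diagram is tight and cyclically oriented. Its admissible companion is hyperbolic, by Lemmas~\ref{lem:crit} and~\ref{lem:semi}. Apply Proposition~\ref{prop:defl}. Every diagram met has a hyperbolic admissible companion. So it is tight by (K2) and minimal mutation-infinite by Lemma~\ref{lem:crit}, and all steps are moves.

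We arrive at a tree or at case (i) or (ii) of Lemma~\ref{lem:cycle}. In case (ii) one more move $\mu_y$ gives an acyclic diagram, and this move is a deflation. Indeed, the radical vector of $Z$ is a positive multiple of $-\omega_v$. It therefore has positive entries on $Z$ and a negative product with $\alpha_v$. So the edges of $Z$ are negative, and by admissibility $vy$ is the only positive edge. In the final acyclic diagram our choice of signs gives the Cartan matrix, whose inverse has no positive entries. Lemma~\ref{lem:count} now gives the bound.
\end{proof}

\subsection{Distinguishing the representatives}

We recall some facts about the Donaldson--Thomas transformation $\tau$; see~\cite{KD}. If a quiver has a reddening sequence, $\tau$ is the automorphism of the coefficient-free cluster algebra which sends $x_i$ to the cluster variable with $g$-vector $-e_i$. It permutes the clusters and does not depend on the initial seed. If all arrows between a subquiver $U$ and its complement leave $U$, then a reddening sequence for $U$ followed by one for the complement is reddening~\cite{CL2}. For an annulus, $\tau$ rotates each boundary component by one marked point~\cite{BQ}.

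Fix a cluster variable $w$. Let $d(f)$ be the exponent of $w$ in the denominator of $f$, expressed in a cluster containing $w$. Cao and Li~\cite{CL1} proved that for a cluster variable $x$ the number $d(x)$ does not depend on that cluster. It is $-1$ if $x=w$, zero if $x\neq w$ shares a cluster with $w$, and positive otherwise. They also proved that pairwise compatible variables share a cluster, and that the seeds containing given variables are connected by mutations away from them.

\begin{lem}\label{lem:periodic}
If $\Lambda_p(S,c)$ is a quiver, then exactly $p(p-1)$ of its cluster variables have a finite $\tau$-orbit.
\end{lem}
\begin{proof}
Use the seed $D(R,r)$ of Proposition~\ref{prop:reps}, with $S$ oriented away from $c$. The complement $U$ of $S-c$ is an annulus with $p$ inner and two outer marked points, and $c$ is a loop at an outer point. All arrows between $U$ and $S-c$ leave $c$, and this persists under mutation in $U-c$. So $\tau$ acts on the arcs of $U-c$ by rotation in $U$. It permutes the $p(p-1)$ arcs with both ends on the inner boundary. It sends every other arc of $U-c$ to an arc crossing $c$. It therefore suffices to show that a variable $w$ with finite orbit is an arc of $U-c$.

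For $i\in S$ let $y_i$ be the product of the variables at the children of $i$. For $i\ne c$ let $i^-$ be the parent of $i$. Then
\begin{equation}\label{eq:mesh}
x_i\,\tau x_i=1+y_i\,\tau x_{i^-}\quad(i\ne c),\qquad
x_c\,\tau x_c=1+\zeta y_c+y_c^2 .
\end{equation}
The first relation comes from mutating $S-c$ in order after reddening $U$. For the second, the loop $\tau x_c$ is obtained by mutating at $c$, $a$, $b$. Let $e$ be the variable at the other neighbour of the double arrow, or $e=1$ if $p=1$. These three mutations give
\[
x_c'=\frac{x_b+x_ay_c}{x_c},\qquad x_a'=\frac{e+x_bx_c'}{x_a},\qquad \tau x_c=\frac{x_c'+x_a'y_c}{x_b}.
\]
So the relation holds with $\zeta=(x_a^2+x_b^2+ex_c)/(x_ax_b)$. It is an exchange relation of the generalised kind in~\cite{CS}.

Apply $\tau^k$ to \eqref{eq:mesh}, and then $d$. On subtraction-free expressions $d$ turns sums into maxima. The numbers $d(\tau^kx_i)$ are periodic in $k$; let $\xi_i$ be their average. We obtain
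\[
\xi_i\ge0,\qquad 2\xi_i\ge\sum_{j\sim i}\xi_j\quad(i\neq c),\qquad \xi_c\ge\sum_{j\sim c}\xi_j .
\]
That is, $A^*\xi\ge0$, where $A^*$ is the Cartan matrix of $S$ with $a_{cc}$ lowered to 1. Since $\ell(S,c)>1$, the least eigenvalue of $A^*$ is negative, and by Perron--Frobenius it has a positive eigenvector. Pairing with this vector gives $\xi=0$.

The nonnegative numbers $d(\tau^kx_i)+d(\tau^{k+1}x_i)$ therefore all vanish. So $d\le0$ on all $\tau$-translates of the monomials $y_i\,\tau x_{i^-}$ and $y_c^2$. The factors of such a monomial share a cluster. If one of them had $d>0$, none could equal $w$, and the monomial would have $d>0$. Every $\tau^kx_i$ is such a factor, so $d(\tau^kx_i)\le0$, and $\xi=0$ forces equality. Thus $w$ is compatible with, and distinct from, every $x_i$ with $i\in S$. Hence $w$ is an arc of $U-c$.
\end{proof}

\begin{thm}\label{thm:classes}
Two minimal mutation-infinite diagrams with at least four vertices are mutation-equivalent if and only if they are joined by moves. These diagrams lie in exactly 94 mutation classes, of which 46 are classes of quivers. The corresponding matrices lie in exactly 150 mutation classes.
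\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that equivalent representatives differ only by sink-source mutations and relabelling, and then to count them. Proposition~\ref{prop:reps} separates the acyclic representatives from the others. The only lollipop on four vertices is not a quiver, so the wheel is alone in its class.

For acyclic quivers the claim is due to Caldero and Keller~\cite[Corollary 4]{CK}. It extends to matrices by folding. An acyclic matrix $B$ is the quotient of an acyclic quiver by an automorphism $g$, and its mutations lift to mutations at $g$-orbits~\cite{De}. An acyclic $B'$ in its class lifts to a $g$-invariant acyclic seed. By~\cite{CK} this seed is reached by sink-source mutations, so its cluster is $\{\tau^{h(i)}x_i\}$ for some function $h$. In infinite type the variables $\tau^kx_i$ are distinct, so $h$ is constant on orbits. The sink-source mutations can therefore be made an orbit at a time, and they descend to $B$.

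For lollipops which are quivers, the class determines $n$ and, by Lemma~\ref{lem:periodic}, also $p$. This leaves only $\Lambda_1(A_4)$ and $\Lambda_1(D_4)$ to be separated. The determinant is a mutation invariant. It is nonzero for the first, which has a unique perfect matching, and zero for the second, which has two leaves at one vertex.

Each of the other six lollipops comes from two matrices, whose symmetrizers $(d_i)$ take two values. These values split the vertices into two parts of the following sizes:
\begin{itemize}
\item $1+3$ for $G_2$, and $1+5$ for $B_4$;
\item $1+4$ for $B_3$ rooted at the middle, and $2+3$ for $B_3$ rooted at the leaf with $p=1$;
\item $2+4$ for $\Lambda_1(F_4)$ and for $\Lambda_2(B_3)$.
\end{itemize}
Mutation preserves the symmetrizer, and the last two have nonzero and zero determinant respectively. So all six are inequivalent. As the two parts always have different sizes, the twelve matrices are inequivalent too. The representatives are counted in Appendix~\ref{sec:list}.
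\end{proof}

\begin{cor}
The 16 double arrow and exceptional representatives of~\cite{La} lie in 16 different mutation classes, namely those of the 16 lollipop quivers.
\end{cor}
\begin{proof}
By~\cite{LM}, each of the other 31 representatives is the wheel or is equivalent to an acyclic quiver. By~\cite{La}, the 47 representatives meet every class. So the remaining 16 meet all 16 lollipop classes.
\end{proof}

\appendix
\section{List of representatives}\label{sec:list}

The symmetrizable hyperbolic Dynkin diagrams are well known; see~\cite{Car}. We write $P$ and $C$ for a path and a cycle with the given sequence of weights. We write $T$ for a tree with one branch point, each leg being given by its weights read outwards. Unspecified edges are simple.

\begin{itemize}
\item $n=4$: $P(113)$, $P(213)$, $P(313)$, $P(131)$, $P(122)$, $P(222)$; $T(1,1,3)$, $T(1,2,2)$, $T(2,2,2)$; a triangle with a leaf of weight 1, 2 or 3; $C(1122)$, $C(1212)$, $C(1313)$, $C(2222)$; $K_4$ minus an edge; $K_4$.
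\item $n=5$: $P(1212)$; $T(1,11,2)$, $T(1,1,21)$, $T(1,12,2)$, $T(1,1,1,2)$; a square with a leaf of weight 1 or 2; $C(11212)$; $K_{2,3}$.
\item $n=6$: $P(11121)$, $P(11211)$, $P(12112)$; $T(1,11,12)$, $T(1,1,121)$, $T(1,12,12)$, $T(1,1,1,11)$, $T(1,1,1,12)$, $T(1,1,1,1,1)$; a pentagon with a leaf; $C(112112)$.
\item $7\le n\le10$: $T(1,11,1^{n-5}2)$; the tree obtained from $T(1,11,1^{n-6}2)$ by replacing its leaf of weight 2 with two simple leaves; an $(n-1)$-cycle with a leaf, for $n\le9$; and $T(11,11,111)$, $T(1,111,1111)$, $T(1,11,1^6)$.
\end{itemize}

We count acyclic orientations up to sink-source mutation and isomorphism. A tree and $K_4$ have one each, while $K_{2,3}$ and $K_4$ minus an edge have two each. A listed graph with a single cycle, of length $m$, has $\lfloor m/2\rfloor$. The same rule applies to the symmetrizable Cartan matrices with these graphs, of which there are $40,20,20,4,5,5,4$ for $n=4,\dots,10$. This gives Table~\ref{tab:count}.

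\begin{table}[ht]
\begin{tabular}{l|ccccccc|c}
$n$&4&5&6&7&8&9&10&total\\\hline
acyclic&23&13&14&5&6&7&3&71\\
wheel&1&&&&&&&1\\
lollipops&1&2&5&2&3&4&5&22\\\hline
diagrams&25&15&19&7&9&11&8&94\\
quivers&5&4&6&6&8&10&7&46\\
matrices&50&30&31&8&10&12&9&150
\end{tabular}
\smallskip
\caption{Mutation classes with a minimal mutation-infinite member.}\label{tab:count}
\end{table}

\end{document}
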